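# Configurations of $q+1$ points and rational normal curves in characteristic three

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1955 Segre asked for which $k$ and odd $q$ every configuration of $q+1$ points in general linear position in $\mathbb P^{k-1}(\mathbb F_q)$ is a rational normal curve. Han and Duan recently settled this in characteristic at least five. In characteristic three, where Glynn's exceptional configuration occurs, their theorem leaves open the whole interval $q/3<k\le 2q/3$. We give an affirmative answer for all but five values of $k$ in this interval. The proof uses the Frobenius map to attach tangent directions to the points, and then uses these directions to construct conics through planar projections of the Gale dual.

## 1. Introduction

### 1.1. Background

Applying the Veronese embedding to the columns of a $2\times n$ matrix gives a map
$$\varphi_k:\mathrm{Gr}(2,n)^\circ\to\mathrm{Gr}(k,n)^\circ,\qquad p_I=\prod_{i<j\in I}p_{ij},$$
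where $\circ$ denotes the part of the affine cone on which no Plücker coordinate vanishes. Caminata, Giansiracusa, Moon and Schaffler [CGMS21] proved that its image tropicalizes to the space of weighted dissimilarity vectors. They identified the image with the locus of configurations on a rational normal curve and, building on [CGMS18], cut it out by quartic binomials. In this paper we study when arithmetic alone forces a configuration into this locus.

An *arc of rank $k$* is a set of at least $k$ points of $\mathbb P^{k-1}$ in general linear position. Segre [Seg55] asked how large an arc over $\mathbb F_q$ can be, and whether every arc of size $q+1$ is a rational normal curve.

The first question became the MDS conjecture. It was proved over prime fields by Ball [Bal12] and, after work of Fan [Fan26] and Chen–Huang–Zhang [CHZ26], in all characteristics by Chen–Huang–Wu–Zhang [CHWZ26].

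For the second question, Glynn [Gly86] found an exception with $(q,k)=(9,5)$. Ball and Lavrauw [BL19, Conjecture 22] conjectured that there are none with $6\le k\le q-5$. Han and Duan [HD26, Theorem 1] proved that, for $q$ a power of an odd prime $p$ and $2\le k\le q-1$, there are no exceptions if $p\ge5$, or if $p=3$ and $\min\{k,q+1-k\}\le q/3$. As they note, the case $q=27$ is also known. This left $q/3$ ranks open for each $q=3^h\ge81$.

### 1.2. Statement of results

**Theorem 1.1** (Theorem 6.2)**.** *Let $q=3^h\ge27$ and suppose that*
$$\frac q3+2\le\min\{k,q+1-k\}\le\frac{q-3}2 .$$
*Then every arc of size $q+1$ in $\mathbb P^{k-1}(\mathbb F_q)$ is a rational normal curve.*

Combining this with the theorem of Han and Duan and with [CGMS21, Proposition 5.1] gives:

**Corollary 1.2.** *Let $q$ be odd and $2\le k\le q-1$. If $3\mid q$, assume that*
$$k\notin\left\{\tfrac q3+1,\ \tfrac{q-1}2,\ \tfrac{q+1}2,\ \tfrac{q+3}2,\ \tfrac{2q}3\right\}.$$
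*Then every $\mathbb F_q$-point of $\mathrm{Gr}(k,q+1)^\circ$ lies in the image of $\varphi_k$ over $\overline{\mathbb F}_q$. Equivalently, every linear MDS code of length $q+1$ and dimension $k$ over $\mathbb F_q$ is a generalized Reed–Solomon code.*

We do not settle the five excluded ranks; see Remark 6.3.

The first half of the proof, in §§3–4, builds on [CHWZ26, §§4–5]. We take from there the two Frobenius identities, the associated Koszul complex, polarization along a hyperplane, and the idea of successively removing factors of that hyperplane. There they yield a contradiction for arcs of size $q+2$. We show that for size $q+1$ they yield vanishing products and a family of linear syzygies. The second half, in §§5–6, recovers the curve from these data. The proof of Theorem 1.1 does not use any theorem from [CHWZ26] or [HD26].

## 2. Background and preliminaries

We work over $\Bbbk=\overline{\mathbb F}_3$. Elements of $[n]$ are called *labels*, and $U+i$ and $U-i$ denote adding and removing a label.

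### 2.1. Arcs and codes

A $k$-dimensional subspace $C\subseteq\Bbbk^n$ is an *MDS code* if its coordinate functions form an arc of rank $k$. Equivalently, a nonzero word has at most $k-1$ zeros. The same then holds for words with entries in any vector space, meaning elements of the tensor product of $C$ with that space. An $r$-dimensional subcode has support of size at least $n-k+r$.

The dual code $C^\perp$ is MDS, and its arc is the *Gale dual*. Projecting an arc from some of its points corresponds to deleting those points from the Gale dual. We call an arc *classical* if it lies on a rational normal curve. We use three standard facts.

1. For $2\le k\le n-2$, an arc is classical if and only if its Gale dual is [EP00, Corollary 3.2].
2. Any $k+2$ points of an arc of rank $k$ lie on a unique rational normal curve [Har95, Theorem 1.18].
3. In an arc of rank $e\ge2$, the squares of any $2e-1$ vectors are linearly independent. Indeed, a pair of hyperplanes separates any one point from $2e-2$ others.

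### 2.2. The two Frobenius identities

From now on $q=3m\ge27$ is a power of three and $n=q+1$. We fix an MDS code $C\subseteq\Bbbk^n$ defined over $\mathbb F_q$, of dimension $k$ and codimension $\ell$. Write
$$k=m+a,\qquad \ell=m+b,\qquad\text{and assume } a\ge3,\ b\ge2 .$$
Then $a+b=m+1$, $k=2a+b-1$ and $\ell=a+2b-1$.

Let $C'$ be the code of coordinatewise cube roots of words of $C$. As $C$ is defined over $\mathbb F_q$, this is also the code of coordinatewise $m$-th powers. Put $D=(C')^\perp$ and $W=D^*$, and let $X_1,\dots,X_n\in W$ be the coordinate functions. They form an arc of rank $\ell$, and
$$\sum_iX_i^3v_i=0,\qquad \sum_iX_iv_i^m=0\qquad(v\in C).\tag{1}$$
If one of $C,C',D$ is classical, so are the others. For $M\subseteq[n]$, put $X_M=\prod_{i\in M}X_i$ and $W_M=\langle X_i:i\in M\rangle$.

### 2.3. The truncated polynomial ring

Let $S=\operatorname{Sym}W$, let $\mathfrak c$ be the ideal generated by cubes of linear forms, and put $\bar S=S/\mathfrak c$. The directional derivative along any $x\in D$ acts on $\bar S$. We write $x_i=X_i(x)$.

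Multiplication into the one-dimensional top degree $\bar S_{2\ell}$ is a perfect pairing. An element $g$ of degree $2\ell-\rho$, which we say has *codegree* $\rho$, is therefore a functional on $\bar S_\rho$.

Suppose that $g\neq0$ is killed by $X_i$ for $i\in M$ and by all $X_i^2$. Then $g$ is a functional on $\operatorname{Sym}^\rho(W/W_M)$ that vanishes on multiples of the $X_i^2$. In particular,
$$\rho\le\dim W/W_M .\tag{2}$$

Finally, put $N_U=X_{[n]\setminus U}\in\bar S$.

## 3. A polarized Koszul complex

### 3.1. Construction and exactness

Let $v,y,y',y''$ be vector variables ranging over $C$. For each such variable $w$ and each label $i$, introduce an exterior generator $e_i(w)$, counted as having degree one in $w$. Let
$$\mathcal K\subseteq S\otimes\Bbbk[v,y,y',y'']\otimes\textstyle\bigwedge\langle e_i(w)\rangle$$
consist of the elements in which the coefficient of each exterior monomial is divisible by $X_i$ for every label $i$ occurring in it. This is a differential graded algebra with $\partial e_i(w)=w_i$.

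A linear substitution of the vector variables, extended by treating $e_i(\cdot)$ as linear, commutes with $\partial$. So does the derivation $\Delta_y$ that takes the coefficient of $s$ after substituting $v\mapsto v+sy$.

We need two variants on the labels $[n-1]$. Put $\tau=v_n$ and $H=\{c\in C:c_n=0\}$. In $\mathcal K'$, the variable $v$ ranges over $C$ and the others range over $H$. In $\mathcal K''=\mathcal K'/\tau\mathcal K'$, all variables range over $H$.

**Lemma 3.1.** *Consider one of these complexes, with $N$ labels, and a variable $w$ ranging over a space of dimension $d$. Take a cycle of exterior degree $t$, degree $\xi$ in $S$, degree $\nu$ in $w$, and total degree $\delta$ in the other vector variables. It is a boundary if*
$$t\ge\delta+2+N-d-\ell,\qquad \xi>t,\qquad\text{and either }\ \nu>t\ \text{ or }\ \xi<\nu+d .$$

*Proof.* For fixed $\delta$ we have a finite complex of free $S[w]$-modules. A generator in exterior degree $s$ has bidegree $(i,j)$ with
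$$s-\delta\le j\le i\le\min\{s,N\}.$$
It contributes $\mathcal O(\xi-i,\nu-j)$ to the term $\mathcal F_s$ of a complex of sheaves on $\mathbb P^{\ell-1}\times\mathbb P^{d-1}$.

Since $N\ge d+\ell-1$, at every point some $X_rw_r=\partial(X_re_r(w))$ is nonzero. Hence $\mathcal F_\bullet$ is exact, and it suffices to show that $H^r(\mathcal F_{t+r+1})=0$ for all $r\ge1$. The Künneth formula leaves three possible contributions.

- Top cohomology on the first factor only has $s=t+\ell$. It requires $\xi\le i-\ell\le t$.
- Top cohomology on the second factor only has $s=t+d$. It requires $\nu\le j-d\le t$ and $\xi\ge i\ge\nu+d$.
- Top cohomology on both factors requires $t+d+\ell-1=s\le N+\delta$.

The hypotheses exclude all three. ∎

Put $A_w=\sum_iX_i^3e_i(w)$. By (1), $A_y$ is a cycle in each of the three complexes, and $A_y^2=0$.

**Lemma 3.2.** *An element of degree less than $\ell$ in $y$ that is killed by $A_y$ is a multiple of $A_y$.*

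*Proof.* Fix a monomial in the polynomial vector variables and in the exterior generators other than the $e_i(y)$. Let $U$ be the set of labels in its exterior part. On the corresponding summand, multiplication by $A_y$ is the Koszul cochain complex over $S$ of the forms $X_i^3$ for $i\in U$ and $X_i^2$ for $i\notin U$. These generate an ideal of grade $\ell$, so the cohomology vanishes below degree $\ell$. ∎

### 3.2. Eliminating the vector variables

For an element $F$, let $F_c$ be the part of degree $c$ in $v$ after the substitution $v\mapsto v+y$. This operation commutes with $\partial$ and with multiplication by $A_y$.

The next proposition treats two situations together. For $\varepsilon=0$ we work in $\mathcal K''$, and $F$ has degree one in $y$. For $\varepsilon=1$ we work in $\mathcal K$, and $F$ has degree two in $y'$. In both, the only other vector variable in $F$ is $v$.

**Proposition 3.3.** *Let $F$ be such a cycle, of exterior degree $2+\varepsilon$, degree $3+\varepsilon$ in $S$, and degree $i$ in $v$, where $1\le i\le m-1$. Let $0\le c\le i$ and $u=c+\varepsilon$. Suppose that $A_yF$ is a boundary, that $F_c$ is not a boundary, and that*
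$$2i+1-\ell\le u\le k-2-i .$$
*Then some multiple $\Omega$ of $A_y$ is a nonzero cycle of exterior degree $2i+1+\varepsilon$, with degrees $3i+3+\varepsilon$ in $S$, $2i+1-u$ in $y$, $c$ in $v$, and $2\varepsilon$ in $y'$. If $\varepsilon=0$, then moreover $u\ge k-3-i$.*

*Proof.* We construct homogeneous elements $G_0=F_c,G_1,\dots,G_{i-1}$ with $\partial G_{j+1}=A_yG_j$. At step $j$ the right side is a cycle with
$$t=2j+3+\varepsilon,\qquad \xi=3j+6+\varepsilon>t.$$
We apply Lemma 3.1 with $d=k-1+\varepsilon$ and $N=d+\ell$.

We perform step $0$, and the steps with $2j+3\le u+1$, starting from $F$ rather than $F_c$. Step $0$ is possible by hypothesis. For $j\ge1$ take $w=v$, so that $\nu=i$ and $\delta=j+2+\varepsilon\le t-2$. Since $u\le i+1$ and $m\ge9$,
$$3j+6\le\tfrac32(i+1)+3\le i+\tfrac{m+8}2<i+k-1 .$$
Thus $\xi<\nu+d$, and the lemma applies.

Now apply $(\cdot)_c$ to the elements obtained so far. For the remaining steps $j\le i-2$, take $w=y$. Then $\delta=u+\varepsilon\le t-2$ and $\nu=i+j+2-u$. The condition $\xi<\nu+d$ reads
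$$2j+5+u<i+k,\tag{3}$$
and it follows from $u\le k-2-i$.

Put $\Omega=A_yG_{i-1}$, a cycle of the stated degrees. Every $G_j$ has degree at most $2i-u<\ell$ in $y$.

Suppose $\Omega=0$. Lemma 3.2 gives $G_{i-1}=A_yZ_{i-1}$. If $G_{j+1}\equiv A_yZ_{j+1}$ modulo boundaries, then $A_y(G_j+\partial Z_{j+1})=0$, so $G_j\equiv A_yZ_j$ for some $Z_j$. But $Z_0$ has positive exterior degree and degree zero in $S$, so it vanishes by the divisibility condition. Thus $F_c$ is a boundary, a contradiction.

Finally, the exterior degree of $\Omega$ equals its total degree in the vector variables. So $\Omega$ involves none of them polynomially, and it cannot be a boundary. If $\varepsilon=0$, then $u+2\le2i+1$, so (3) must fail at $j=i-1$. This gives $u\ge k-3-i$. ∎

## 4. Vanishing products and linear syzygies

### 4.1. A nonzero homology class

**Lemma 4.1.** *For $i\le m-2$, the cycle $\tau^iA_y$ is not a boundary in $\mathcal K'$.*

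*Proof.* Suppose $\partial F=\tau^iA_y$ with $F$ homogeneous and $i=m-1-e$ minimal, where $e\ge1$. For degree reasons $i\ge1$.

The image $\bar F$ of $F$ in $\mathcal K''$ is a cycle. It is not a boundary, since $F=\partial Z+\tau F'$ would give $\partial F'=\tau^{i-1}A_y$. The cycle $A_yF$ is a boundary in $\mathcal K'$, by Lemma 3.1 with $w=v$, $t=3$, $\delta=2$ and $\xi=6$.

Proposition 3.3 now shows that $\bar F_c$ is a boundary whenever
$$a-2-2e\le c\le a-3+e.\tag{4}$$
Write $\bar F=\bar F(y,v)$ and put $G=[s]\bar F(v,v+sy)$, where $[s]$ extracts the coefficient of $s$. Homogeneity gives
$$[s]\bar F_c(v,v+sy)=\binom{i-1}{c-1}G,\qquad [s]\bar F_c(v+sy,v)=\binom ic\bar F+\binom{i-1}cG .\tag{5}$$

Choose $c^*\in\{a-3,a-2\}$ not divisible by $3$. In $\Bbbk$,
$$\binom{m-2}{c^*-1}=\pm c^*\ne0,\qquad\binom{m-1}{c^*}=\pm1 .$$
By Vandermonde's convolution, the interval $[c^*-e,c^*]$ contains a $c$ with $\binom{i-1}{c-1}\ne0$, and also a $c$ with $\binom ic\ne0$. This interval lies in the range (4). So (5) shows first that $G$ is a boundary and then that $\bar F$ is one, a contradiction. ∎

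**Lemma 4.2.** *There is a cycle $\Psi\in\mathcal K$ of exterior degree $3$, with degrees $4$ in $S$, $m-1$ in $v$ and $2$ in $y'$, such that $A_y\Psi$ is a boundary and no $\Psi_c$ with $0\le c\le m-1$ is a boundary.*

*Proof.* Put
$$P=\sum_iX_iv_i^{m-1}e_i(v),\qquad R(y)=\sum_iX_iv_i^{m-2}e_i(v)e_i(y).$$
By (1), $P$ is a cycle. Since $3\mid m$, direct differentiation gives
$$\Delta_yP=\partial R(y),\qquad \Delta_{y'}R(y)-\Delta_yR(y')=\partial\sum_iX_iv_i^{m-3}e_i(v)e_i(y)e_i(y').$$

Lemma 3.1 gives $A_vP=\partial Y$. Then $G(y)=\Delta_yY+A_vR(y)$ satisfies $\partial G(y)=A_yP$. It follows that
$$\begin{aligned}\Psi(y,y')&=\Delta_{y'}G(y)+A_yR(y')\\&=\Delta_{y'}\Delta_yY+A_{y'}R(y)+A_yR(y')+A_v\Delta_{y'}R(y)\end{aligned}$$
is a cycle, and that its class $\psi(y,y')$ is bilinear and symmetric.

By Lemma 3.1 with $w=v$, $t=4$, $\delta=2$, $\xi=7$ and $\nu=m$, the cycle $A_yG(y)$ is a boundary. Applying $\Delta_{y'}$ gives $A_y\psi(y,y')=0$. Hence the trilinear expression $A_y\psi(y',y'')$ is antisymmetric in its first two variables and symmetric in its last two. It is therefore zero.

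To see that $\psi\ne0$, restrict $y,y'$ to $H$, set $e_n(y)=e_n(y')=0$, and take the coefficient of $X_ne_n(v)$. This defines a map $\iota$ to $\mathcal K'$ that anticommutes with $\partial$. The element $F=\iota G(y)$ satisfies
$$\partial F=\tau^{m-1}A_y,\qquad \iota\Psi(y,y')=\Delta_{y'}F.$$
If $\psi=0$, then reducing modulo $\tau$ and substituting $y'=v$ shows that $(m-1)\bar F$ is a boundary. As in the preceding proof, $\tau^{m-2}A_y$ is then a boundary, contrary to Lemma 4.1.

Take $\Psi=\Psi(y',y')$, whose class is nonzero by symmetry. Substituting $y=v$ in $\Psi_c$ gives $\binom{m-1}c\Psi=\pm\Psi$, so $\Psi_c$ is not a boundary. ∎

### 4.2. Reading off the coefficients

**Definition 4.3.** A *syzygy* is an element of
$$\mathcal Z=\Big\{(T_j)\in\bigoplus_jW/\langle X_j\rangle:\ \sum_jX_j^2T_j=0\text{ in }\bar S\Big\}.$$
A *zero* of a syzygy is a label $j$ with $T_j=0$.

One should think of $\langle X_j,T_j\rangle$ as a candidate for the tangent line at the $j$-th point.

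**Theorem 4.4.**

1. *$N_U=0$ whenever $|U|\le a-1$.*
2. *There is a nonzero function $f:[n]^a\to\mathcal Z$ that is a word of $C^\perp$ in each argument, such that every entry of $\mathbf u$ is a zero of $f(\mathbf u)$.*

*Proof.* For $r\in\{a-1,a\}$, apply Proposition 3.3 to $\Psi$ with $i=m-1$ and $c=r-2$. The allowed range is $a-2\le u\le a-1$, and $u=r-1$ lies in it.

The resulting cycle $\Omega$ has coefficients in $S_n$. Each term has $\ell+a-1-r$ factors $e_i(y)$, two factors $e_i(y')$, and $r-2$ factors $e_i(v)$. For $\mathbf u\in[n]^r$, let $\Omega_{\mathbf u}$ be the contraction of $\Omega$ by the duals of
$$e_{u_1}(y'),\ e_{u_2}(y'),\ e_{u_3}(v),\ \dots,\ e_{u_r}(v).$$
The equation $\partial\Omega=0$ says that contraction with $C$ in any one of the three sets of generators kills $\Omega$. Hence
$$\Omega_{\mathbf u}\in S_n\otimes\textstyle\bigwedge^{\ell+a-1-r}C^\perp,$$
and $\mathbf u\mapsto\Omega_{\mathbf u}$ is a word of $C^\perp$ in each argument. Let $\omega$ span $\bigwedge^\ell C^\perp$. All its coordinates are nonzero.

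*Proof of 1.* Take $r=a-1$. Then $\Omega_{\mathbf u}=g\omega$, where $g$ has degree $n$ and is divisible by every $X_i$. So $g=\phi(\mathbf u)X_{[n]}$ for a nonzero scalar function $\phi$ that is a word of $C^\perp$ in each argument.

Let $U$ be the set of entries of $\mathbf u$. Since $\Omega\in A_y\mathcal K$, we have $g\in X_U\mathfrak c$. Thus $\phi(\mathbf u)\ne0$ implies $N_U=0$.

We prove the following by induction on $s$: if $\phi(u_1,\dots,u_{r-s},\cdot)$ is not identically zero and $|U'|\le s$, then $N_U=0$ for $U=\{u_1,\dots,u_{r-s}\}\cup U'$. The case $s=0$ has just been done, and the case $s=r$ is our assertion.

For the inductive step, suppose $\phi(u_1,\dots,u_{r-s-1},\cdot)\neq0$. Let $U$ consist of these entries and at most $s$ further labels. Nonzero words of $C^\perp$ have weight at least $k+1$, so by induction $N_{U\cup\{i\}}=0$ for at least $k+1$ labels $i$. In particular $N_U=0$. Differentiating gives
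$$\sum_{i\notin U}x_iN_{U+i}=0\qquad(x\in D).\tag{6}$$
So $(N_{U+i})_i$, extended by zero on $U$, is a word of $C'$. It has more than $k$ zeros, hence vanishes. This completes the induction.

*Proof of 2.* Take $r=a$. Then $\Omega_{\mathbf u}$ is the contraction of $\omega$ by some $g\in S_n\otimes(C^\perp)^*$. Let $\lambda_j\in(C^\perp)^*$ be the $j$-th coordinate.

The divisibility condition gives $g\equiv g_j\lambda_j \pmod{X_j}$, with $g_j=0$ if $j$ is an entry of $\mathbf u$. Since $\lambda_i$ and $\lambda_j$ are independent, $g_j$ vanishes modulo $(X_i,X_j)$ for each $i\ne j$. Thus $g_j=T_jX_{[n]-j}$ for a unique $T_j\in W/\langle X_j\rangle$. After lifting the $T_j$ to $W$,
$$g=\sum_jT_jX_{[n]-j}\lambda_j+X_{[n]}\lambda\qquad\text{for some }\lambda\in(C^\perp)^* .$$

View $A_y$ as an element of $S_3\otimes C^\perp$. The equation $A_y\Omega=0$ becomes
$$\sum_jX_j^2T_j+\lambda(A_y)=0.$$
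Here $\lambda(A_y)\in\mathfrak c$, and it vanishes only if $\lambda=0$. So $f(\mathbf u)=(T_j)$ is a syzygy. It depends linearly on $\Omega_{\mathbf u}$ and vanishes only if $\Omega_{\mathbf u}$ does. ∎

**Remark 4.5.** Part 1 has a concrete meaning. If $(I\mid M)$ is a generator matrix of $C$, then every square submatrix of $M$ of order $q/3+1$ has permanent zero.

For $|U|=a$, the element $N_U$ has codegree $b$. By Theorem 4.4 it is killed by $X_i$ for $i\in U$ and by every $X_i^2$. Define $\Pi(u_1,\dots,u_a)$ to be $N_{\{u_1,\dots,u_a\}}$ if the entries are distinct, and zero otherwise. By (6), $\Pi$ is a word of $C'$ in each argument.

## 5. Tangent directions

We represent a syzygy by vectors $T_j\in W$, taking $T_j=0$ at its zeros. Differentiating its defining relation, and using $2=-1$, gives
$$\sum_jx_jX_jT_j=\sum_jT_j(x)X_j^2\qquad(x\in D).\tag{7}$$

### 5.1. Consequences of a single syzygy

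**Lemma 5.1.** *Let $g\in\bar S$ have codegree $\rho$ and be killed by all $X_i^2$. For any syzygy $(T_j)$, the family $(X_jT_jg)_j$ is a word of $C'$. If $T_j=0$ for $j\in U$, $X_jg=0$ for $j\in M$, and*
$$|U\cup M|+\rho-2\ge k,$$
*then this word is zero.*

*Proof.* The first assertion follows from (7). The word vanishes on $U\cup M$, so we are done if $|U\cup M|\ge k$.

Otherwise $\rho>2$, and the $X_i$ with $i\notin U\cup M$ span $W$. By induction on $\rho$, applied to $X_ig$ and $M+i$, all these $X_i$ kill the word. Its entries have positive codegree, so they vanish. ∎

**Lemma 5.2.** *Let $(T_j)$ be a nonzero syzygy supported in a set $E$ of $\ell+m=n-a$ labels.*

1. *For every $m$-subset $Z\subset E$, each $X_jT_j$ lies in the span of the $X_i^2$, $i\in E\setminus Z$, in $\operatorname{Sym}^2(W/W_Z)$.*
2. *There is a set $B^+$ of $b-1$ labels such that the $2b-2$ vectors $X_j,T_j$ with $j\in B^+$ are linearly independent.*

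*Proof.* For $j\in E\setminus Z$, put $Z^+=Z+j$ and $I=E\setminus Z^+$, so $|I|=\ell-1$. Choose a nonzero $x\in D$ vanishing on $I$. Then $x_j\ne0$, and with $\gamma_i=T_i(x)$ equation (7) reads
$$\sum_{i\in Z^+}x_iX_iT_i=\sum_{i\in E}\gamma_iX_i^2 .\tag{8}$$
Reducing modulo $W_Z$ proves the first part.

For the second part, choose $j$ with $T_j\ne0$. Expand $T_j$ in a basis of vectors $X_i$, $i\in E$, that includes $X_j$. Since $m\le\ell-2$, we can choose $Z$ within this basis so that $T_j\notin W_{Z^+}$.

Then (8) modulo $W_Z$ shows that $\gamma$ is nonzero on $I$. Modulo $W_{Z^+}$, it is a relation among the squares of an arc of rank $b-1$. So at least $b-1$ of the $\gamma_i$ with $i\in I$ are nonzero.

Suppose $x'\in D$ kills $X_i$ and $T_i$ for all $i\in Z^+$. Differentiating (8) along $x'$ gives $\sum_{i\in I}\gamma_ix'_iX_i=0$. These $X_i$ are independent, so $x'$ has at least $(m+1)+(b-1)=\ell$ zeros, and $x'=0$. Hence the $T_i$ with $i\in Z^+$ span $W/W_{Z^+}$. Let $B^+$ index a basis among them. ∎

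### 5.2. Comparing syzygies

The following Castelnuovo-type count is the only place where we need $b\ge a+4$. For a space of syzygies, let $P_j\subseteq W/\langle X_j\rangle$ denote its image at the label $j$.

**Lemma 5.3.** *Assume $b\ge a+4$. Fix $a-1$ arguments of $f$ at distinct labels, forming a set $U_0$, and let $\mathcal Z_0$ be the span of the values of $f$ as the remaining argument varies. Then at least two labels $j\notin U_0$ have $\dim P_j\le1$.*

*Proof.* Put $E^+=[n]\setminus U_0$ and $g=a+2\le b-2$. Suppose that all but at most one $j\in E^+$ admit a two-dimensional subspace $P'_j\subseteq P_j$.

We first construct sets $F_0\subset\dots\subset F_g\subseteq E^+$, with $|F_0|=m$ and $F_r=F_{r-1}+j_r$, such that $P'_{j_r}$ injects into $W/W_{F_r}$. Start with any $F_g$ of size $m+g$, and proceed for $r=g,\dots,1$.

Choose $j_r\in F_r$ for which $P'_{j_r}$ is defined. If $P'_{j_r}\to W/W_{F_r}$ has a nonzero kernel vector, some label $z\in F_r-j_r$ occurs in its expansion. Removing $z$ from $F_r,\dots,F_g$ increases the rank of this map and preserves the injections already arranged.

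Replace $z$ by a label $z'\in E^+$ outside the old $F_g$, chosen so that no rank drops. For each $r'\ge r$, this requires $X_{z'}$ to avoid a proper subspace of $W$ containing $W_{F_{r'}-z}$ with codimension at most two. Each such condition excludes at most two labels. There are
$$|E^+|-m-g=2b-2>2g$$
candidates, so $z'$ exists. After at most two replacements the map is injective, and we put $F_{r-1}=F_r-j_r$.

Now let $Z=F_0$, and let $Q\subseteq\operatorname{Sym}^2(W/W_Z)$ be spanned by the $X_i^2$ with $i\in E^+\setminus Z$. Then
$$\dim Q\le\ell+1=2b+a.$$
Any $\ell$ coordinates determine a word of $C^\perp$, so $\mathcal Z_0$ is spanned by the values of $f$ whose free argument lies in $E^+\setminus Z$. Lemma 5.2 applies to each of these and gives $X_jP_j\subseteq Q$.

Project successively from $X_{j_1},\dots,X_{j_g}$. The $r$-th projection kills the three-dimensional space spanned by $X_{j_r}^2$ and $X_{j_r}P'_{j_r}$. At the end we have $2b-2$ points of an arc of rank $b-g\ge2$. By fact 3 of §2.1,
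$$\dim Q\ge3g+2(b-g)-1=2b+a+1,$$
a contradiction. ∎

**Proposition 5.4.** *If $b\ge a+4$, there is a nonzero syzygy with at least $a$ zeros such that $X_jT_j\Pi=0$ for every $j$.*

*Proof.* Suppose first that some nonzero syzygy vanishes on a set $U_1$ of $a+1$ labels. Since $(2a+1)+b-2=k$, Lemma 5.1 gives $X_jT_jN_U=0$ for every $a$-set $U$ disjoint from $U_1$. There are at least $k$ labels outside $U_1$, and $\Pi$ is a word of $C'$ in each argument. Hence $X_jT_j\Pi=0$.

We may therefore assume that every nonzero syzygy has at most $a$ zeros. Each space $\mathcal Z_0$ in Lemma 5.3 then has dimension at most two, since otherwise we could impose two further zeros.

Call $\mathbf u\in[n]^a$ *active* if its entries are distinct and $f(\mathbf u)\ne0$. Active tuples exist: choose the entries one at a time, using that nonzero words of $C^\perp$ have weight at least $k+1>a$. Say that a syzygy *annihilates* $N_U$ if $X_jT_jN_U=0$ for all $j$. We make two observations.

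*(i) If $\mathbf u$ is active with set of entries $U$, then $f(\mathbf u)$ annihilates $N_U$.* For $j\notin U$, multiply $\sum_iX_i^2T_i=0$ by $N_{U+j}$. Only the term $X_jT_jN_U$ survives.

*(ii) If active tuples $\mathbf u,\mathbf u'$ differ in one entry, and $f(\mathbf u')=(T'_j)$ annihilates $N_U$ for an $a$-set $U$, then so does $f(\mathbf u)=(T_j)$.* We may assume that the two syzygies are independent, so they span the corresponding $\mathcal Z_0$.

For at least $k+1$ labels $j$, putting $j$ in the free argument gives a nonzero element of $\mathcal Z_0$ vanishing at $j$. Thus $\dim P_j\le1$ at these labels. The zeros of $(T'_j)$ are exactly the entries of $\mathbf u'$, and all but one of these are zeros of $(T_j)$. So at $k$ or more labels, $T_j$ is a multiple of $T'_j$ modulo $X_j$. The word $(X_jT_jN_U)_j$ of $C'$ therefore has $k$ zeros and vanishes.

Now fix an active $\mathbf u$, write $f(\mathbf u)=(T_j)$, and suppose that $\pi=X_jT_j\Pi\ne0$ for some $j$. We replace the entries of $\mathbf u$ one at a time by labels $u'_1,u'_2,\dots$, keeping the tuple active and keeping $\pi(u'_1,\dots,u'_r,\cdot)\ne0$.

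At step $r$, the function $\pi(u'_1,\dots,u'_{r-1},\cdot)$ is nonzero and symmetric, and it vanishes on repeated entries. Take a nonzero value and vary each of its $a-r+1$ arguments in turn. This gives $a-r+1$ independent words of $C'$.

So the condition on $\pi$ holds for at least $\ell+a-r+1$ choices of $u'_r$, all different from $u'_1,\dots,u'_{r-1}$. At least $k+1$ choices keep $f$ nonzero. Hence at least $a-r+2$ choices satisfy both conditions, and one of them avoids $u_{r+1},\dots,u_a$.

We arrive at an active $\mathbf u'$ with $\pi(\mathbf u')\ne0$. But (i), followed by (ii) along this sequence of replacements, gives $\pi(\mathbf u')=0$. This contradiction proves the proposition. ∎

## 6. Back to Segre's second question

### 6.1. Multiplying by tangent directions

Fix a syzygy as in Proposition 5.4, and a set $U_1$ of $a$ of its zeros. For disjoint $B,L\subseteq[n]$, put
$$[B\mid L]=N_L\prod_{j\in B}X_jT_j=X_{[n]\setminus(B\cup L)}\prod_{j\in B}X_j^2T_j\ \in\bar S .$$
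Set $[B\mid L]=0$ if the two sets meet.

For disjoint $B$ and $L$, this element has codegree $b-a+|L|-2|B|$. It is killed by $X_j$ for $j\in B$ and by $X_i^2$ for $i\notin L$. For $u\in L$ we have $X_u[B\mid L]=[B\mid L-u]$. Its derivative along $x\in D$ is
$$\sum_{i\notin B\cup L}x_i[B\mid L+i]+\sum_{j\in B}\big(T_j(x)X_j+2x_jT_j\big)[B-j\mid L].\tag{9}$$

**Proposition 6.1.** *If $|B|=s$ and $|L|\le a+s-1$, then $[B\mid L]=0$, provided $s\le b-2$.*

*Proof.* The cases $s=0$ and $s=1$ are Theorem 4.4 and Proposition 5.4. Let $s\ge2$ and use induction. We may assume that $|L|=a+s-1$, and that $B$ avoids $U_1$ and $L$.

Suppose first that $L$ avoids $U_1$. Choose $j\in B$ and put $g=[B-j\mid L]$, which has codegree $\rho=b-s+1$. By induction, $g$ is killed by $X_i$ for every $i\in M=(B-j)\cup L$, and therefore by all $X_i^2$. Moreover,
$$|U_1\cup M|+\rho-2=a+(a+2s-2)+(b-s+1)-2=k+s-2\ge k .$$
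Lemma 5.1 gives $[B\mid L]=X_jT_jg=0$.

For $|L_0|=a+s-2$, induction shows that $[B\mid L_0]$ and all $[B-j\mid L_0]$ vanish. By (9), the function $L\mapsto[B\mid L]$ on $(a+s-1)$-tuples, extended by zero on repeated entries, is a word of $C'$ in each argument. It vanishes on all tuples drawn from the $n-a\ge k$ labels outside $U_1$, so it is zero. ∎

### 6.2. Recovering the curve

**Theorem 6.2.** *If $a\ge3$, and either $b=2$ or $b\ge a+4$, then $C$ is classical.*

*Proof.* Let $p_1,\dots,p_n\in\mathbb P^{k-1}$ be the arc of $C'$. If $b\ge a+4$, take $B^+$ from Lemma 5.2 for our fixed syzygy, and let $B\subset B^+$ have size $b-2$. If $b=2$, take $B=\emptyset$; then no syzygy is needed. Put
$$\Lambda_B=\langle X_j,T_j:j\in B\rangle.$$

The spanning vectors of $\Lambda_B$ are independent, so
$$[B\mid[n]\setminus B]=\prod_{j\in B}X_j^2T_j\ne0.$$
Choose an inclusion-minimal $L$ with $[B\mid L]\ne0$, and put $M=B\cup L$. Proposition 6.1 gives $|L|\ge a+b-2=m-1$.

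By minimality, $[B\mid L]$ is killed by $X_i$ for $i\in M$ and by all $X_i^2$. Its codegree is $|L|-m+3$, so (2) gives
$$|L|-m+3\le\max\{0,\,m+2-|L|\}.$$
Thus $|L|=m-1$. The space $W/W_M$ has dimension three, and $[B\mid L]$ is a nonzero quadratic form on it vanishing at all the $X_i$.

The $k+3$ projected points therefore lie on a conic, which is smooth because they form an arc. By Gale duality, the points $p_i$ with $i\notin M$ lie on a rational normal curve $\Gamma_B$.

Next let $u\in L$ with $X_u\notin\Lambda_B$. Choose $x\in D$ killing $\Lambda_B$ with $x_u\ne0$. Differentiating $[B\mid L-u]=0$ by (9) gives
$$x_u[B\mid L]+\sum_{i\notin M}x_i[B\mid L-u+i]=0 .$$
So $[B\mid L-u+i]\ne0$ for some $i\notin M$, and $L-u+i$ is again minimal by Proposition 6.1. The resulting rational normal curve contains $p_u$ and shares $k+2$ points of the arc with $\Gamma_B$, so it equals $\Gamma_B$. We have shown that
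$$X_i\notin\Lambda_B\quad\Longrightarrow\quad p_i\in\Gamma_B .$$
This finishes the proof if $b=2$.

Otherwise, $\Lambda_{B^+}$ has dimension $2b-2<\ell$. So at least $n-2b+2\ge k+2$ of the $X_i$ lie outside it. The corresponding points lie on every $\Gamma_B$, so these curves all coincide. By independence, the intersection of the spaces $\Lambda_B$, as $B$ runs over the $(b-2)$-subsets of $B^+$, is zero. Every $p_i$ therefore lies on the common curve. ∎

*Proof of Theorem 1.1.* Let $r$ be the smaller of the ranks of the arc and its Gale dual.

If $m+3\le r\le(q-3)/2$, take $C$ of dimension $r$. Then $a\ge3$ and $b-a=q+1-2r\ge4$. If $r=m+2$, take $C$ of dimension $q+1-r$. Then $a=m-1$ and $b=2$.

In both cases the arc is classical, by Theorem 6.2 and Gale duality. The curve is unique, so it is defined over $\mathbb F_q$, and the arc consists of all its $q+1$ rational points. ∎

**Remark 6.3.** The five remaining ranks are excluded for two different reasons. For $k=(q-1)/2$ and $k=(q+1)/2$ we have $b-a\in\{0,2\}$, and the count in Lemma 5.3 falls just short. The rest of the proof applies unchanged, so the conclusion of that lemma would settle the three central ranks. For $k=q/3+1$ and its dual we have $\{a,b\}=\{1,m\}$, which lies outside our assumptions $a\ge3$ and $b\ge2$.
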